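\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Un}{U(\fr{g})_n}
\newcommand{\hM}[1]{\widehat{M(#1)}}
\newcommand{\hL}[1]{\widehat{L(#1)}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of affinoid Duflo's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

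\begin{document}
\maketitle

\begin{abstract}
Stanciu showed that, in the affinoid enveloping algebra of a semisimple Lie algebra, the primitive ideals with rational central character are annihilators of simple highest weight modules. We give a short proof, valid for every residue characteristic and every deformation parameter, in which Lie algebra homology replaces the theory of $\mathcal{D}$-modules.
\end{abstract}

\section{Introduction}

The purpose of this paper is to give a new proof of the main theorem of \cite{Sta3}, which settled a question of Ardakov and Wadsley. We first recall the statement and the earlier proofs.

\subsection{Classical Duflo's theorem}

Duflo \cite{Du} proved that each primitive ideal in the enveloping algebra of a complex semisimple Lie algebra is the annihilator of a simple highest weight module $L(\mu)$. Joseph \cite{Jos} and Bernstein--Gelfand \cite{BG} derive this by embedding the lattice of two-sided ideals with a given central character into the lattice of submodules of a dominant Verma module. Ginzburg \cite{Gin} uses the Jacquet functor and Gabber's separation theorem. As explained in \cite[Section 1.4]{Sta3}, the obstacle to running these arguments after $p$-adic completion is that the adjoint weight spaces are infinite dimensional.

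\subsection{Affinoid enveloping algebras}

Fix a complete discrete valuation ring $R$ of mixed characteristic $(0,p)$, a uniformiser $\pi$, and put $K=R[1/\pi]$. Let $\fr{g}$ be the Lie algebra of a connected, simply connected, split semisimple group scheme $G$ over $R$. Choose a triangular decomposition $\fr{g}=\fr{n}^-\oplus\fr{h}\oplus\fr{n}$ and let $W$ be the Weyl group. For an integer $n\geq 0$, set
$$\Un:=U(\pi^n\fr{g}),\qquad \cU^\circ:=\varprojlim \Un/\pi^r\Un,\qquad \cU=\widehat{U(\fr{g})_{n,K}}:=\cU^\circ\otimes_R K.$$
The ring $\cU$ is the \emph{affinoid enveloping algebra}. Each weight $\mu$ in
$$\fr{h}^*_n:=\{\mu\in\fr{h}_K^* : \mu(\pi^n\fr{h})\subset R\}$$
determines an affinoid Verma module $\hM{\mu}$, whose unique simple quotient is denoted $\hL{\mu}$.

For $\lambda\in\fr{h}_K^*$, let $\chi_\lambda$ be the character by which the centre $Z$ of $U(\fr{g}_K)$ acts on the classical Verma module $M(\lambda)$. As in the proof of \cite[Corollary 7.8]{Sta3}, an ideal of $\cU$ has \emph{$K$-rational infinitesimal central character} if it contains $\ker\chi_\lambda$ for some such $\lambda$. Ardakov and Wadsley \cite[Question A]{Munster} asked whether Duflo's theorem holds for primitive ideals of this kind. The answer is the following result of Stanciu \cite[Theorem 1.6, Theorem 7.7, Corollary 7.8]{Sta3}.

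\begin{theorem}[Theorem \ref{duflo} and Corollary \ref{questionA}]
\label{intromain}
Let $n\geq 0$ and $\lambda\in\fr{h}_K^*$. If $P$ is a prime ideal of $\cU$ containing $\ker\chi_\lambda$, then $P=\Ann(\hL{\mu})$ for some $\mu\in\fr{h}_n^*$. In particular, this holds for all primitive ideals with $K$-rational infinitesimal central character.
\end{theorem}

There is no restriction on $p$. Central characters that come from a weight only after a finite extension of $K$ are treated in Theorem \ref{nonsplit}.

\subsection{The approach via localisation}

The proof in \cite{Sta3}, which is the only earlier one known to us, builds on the papers \cite{Sta1} and \cite{Sta2}. It makes the affinoid Beilinson--Bernstein theorem of \cite{Annals} equivariant, establishes a completed Borho--Brylinski equivalence between $\mathcal{D}$-modules on the flag scheme and on its square, and follows global sections through this equivalence. The outcome is that $I=\Ann(\hM{\lambda}/I\hM{\lambda})$ for dominant $\lambda$ and every two-sided ideal $I\supset\ker\chi_\lambda$. That equality also leads to a controller theorem in \cite{Sta3}; we neither use nor reprove these two statements.

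\subsection{The approach via homology}

To identify a prime ideal, it suffices to recover ideals up to nilpotence. Let $I$ be a two-sided ideal of $\cU$. The Lie algebra $\fr{n}_K$ acts on $\cU/I$ by right multiplication, and the homology $H_*(\fr{n}_K,\cU/I)$ is a left $\cU/I$-module. Put $d=\dim\fr{n}_K$.

\begin{theorem}[Theorem \ref{nilpotence}]
\label{intronil}
If $J$ is the annihilator of $H_*(\fr{n}_K,\cU/I)$, then $J^{d+1}\subset I\subset J$.
\end{theorem}

When $I\supset\ker\chi_\lambda$, a weight argument shows that this homology has a finite composition series with factors $\hL{\mu}$, and Theorem \ref{intromain} follows at once. To prove Theorem \ref{intronil}, we let $\fr{n}$ vary over the flag scheme $X$ and chase two long exact sequences. The geometric input is the classical vanishing of $H^i(X_K,\Omega^{i+1})$ in characteristic zero. No localisation theorem, no form of Duflo's theorem and no result from \cite{Sta1,Sta2,Sta3} is needed.

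Several ingredients have precedents. Letting the nilradical vary over the flag variety in order to study $\fr{n}$-homology is an idea of Beilinson and Bernstein \cite{BBCas}. The complex of sheaves in Section \ref{sectionnil}, and its combination with the Hodge cohomology of $X_K$, come from the computation of the cohomology of $\mathcal{D}_\lambda$ in Mili\v{c}i\'c's notes \cite[Chapter 2, Section 6]{Mil}, an argument that we understand to go back to J.~L.~Taylor. The invariance of ideals under root subgroups is as in \cite[Section 4.3]{Munster}. Lemma \ref{components} is a two-sided variant of the binomial operator argument of \cite[Section 3.3]{Sta3}, where Lemma \ref{verma} also appears; see also \cite{FeLa}. The last step, from a composition series to a prime ideal, is the usual one. What is new is Theorem \ref{intronil} and its use together with Proposition \ref{homologybounded}.

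\medskip
\textbf{Structure of the paper}

Section \ref{sectionbackground} lists the standard facts that we quote. In Section \ref{sectiongraded}, we give a criterion for a module to have a composition series with factors $\hL{\mu}$, and in Section \ref{sectionhomology} we check it for the homology of $\cU/I$. Section \ref{sectionnil}, which is independent of the two preceding ones, contains the proof of Theorem \ref{intronil}. We deduce Theorem \ref{intromain} in Section \ref{sectionduflo}.

\medskip
\textbf{Conventions}

Modules are left modules unless we say otherwise, unadorned tensor products are over $R$, and a subscript $K$ denotes base change to $K$. We write $\Phi^+$ for the set of roots of $\fr{n}$, $B$ for the Borel subgroup with Lie algebra $\fr{b}=\fr{h}\oplus\fr{n}$, and $w\cdot\lambda=w(\lambda+\rho)-\rho$ for the dot action of $W$. For a two-sided ideal $I$ of $\cU$, we put $I^\circ:=I\cap\cU^\circ$.

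\section{Background}
\label{sectionbackground}

\subsection{Completions}

The ring $\cU^\circ$ is Noetherian, its finitely generated modules are $\pi$-adically complete and separated, and the completion of a finitely generated $\Un$-module $M$ is $\cU^\circ\otimes_{\Un}M$; see \cite[Section 3.2]{Ber}. A \emph{lattice} in a finitely generated $\cU$-module $M$ is a finitely generated $\cU^\circ$-submodule $M^\circ$ that spans $M$ over $K$. All lattices define the same Banach topology on $M$. Homomorphisms are continuous for this topology and submodules are closed.

By the PBW theorem, the elements of $\cU^\circ$ are the series in the ordered monomials of a basis of $\pi^n\fr{g}$, with coefficients in $R$ tending to $0$. We always use a basis made of root vectors and elements of $\pi^n\fr{h}$. The subalgebra $U(\fr{g}_K)$ is dense in $\cU$, so $Z$ is central in $\cU$.

\subsection{Root subgroups}
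\label{subsectionroot}

For a root $\alpha$, let $x_\alpha:\mathbb{G}_a\to G$ be the root homomorphism and $e_\alpha\in\fr{g}$ the corresponding root vector. Let $M$ be an $R$-torsion-free representation of $x_\alpha(\mathbb{G}_a)$. Then the operators $e_\alpha^m/m!$ preserve $M$, and for a commutative $R$-algebra $S$ and $t\in S$, the element $x_\alpha(t)$ acts on $S\otimes M$ by the locally finite sum
\begin{equation}
\label{exponential}
\sum_{m\geq 0}t^m\otimes\frac{e_\alpha^m}{m!};
\end{equation}
see \cite[I.7.8, I.7.12]{Jan}. This applies to the adjoint action on $\Un$. By continuity, the operators $\ad(e_\alpha)^m/m!$ on $\cU$ preserve $\cU^\circ$.

\subsection{Central characters and Verma modules}
\label{subsectionHC}

We quote the following from \cite[Sections 7.1, 7.4, 7.6]{Dix}. There is an injective homomorphism $\phi:Z\to U(\fr{h}_K)$ such that $z-\phi(z)\in U(\fr{g}_K)\fr{n}$ for all $z \in Z$, and $U(\fr{h}_K)$ is a finite $\phi(Z)$-module. We have $\chi_\lambda=\lambda\circ\phi$, and two weights with values in $\overline{K}$ give the same character of $Z$ exactly when they lie in one dot orbit of $W$. The Verma module $M(\mu)$ has finite length and a unique maximal submodule $N(\mu)$, with quotient $L(\mu)$.

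For $\mu\in\fr{h}_n^*$, the \emph{affinoid Verma module} is
$$\hM{\mu}:=\cU\otimes_{U(\fr{g}_K)}M(\mu)=\cU\Big/\Big(\cU\fr{n}+\sum_{h\in\fr{h}}\cU(h-\mu(h))\Big).$$
Denote its canonical generator by $v_\mu$. This module is obtained by completing $\Un\otimes_{U(\pi^n\fr{b})}R_\mu$ and inverting $\pi$. So it contains $M(\mu)$, and it has a topological basis consisting of the vectors $yv_\mu$, where $y$ runs over the ordered monomials in the $\pi^ne_{-\alpha}$, $\alpha\in\Phi^+$.

\subsection{Lie algebra homology}

Let $A$ be a ring with a homomorphism $\Un\to A$ for which $R$ is central. We write $H_i(A)$ for the homology of the Chevalley--Eilenberg complex $C_i(A):=A\otimes\ext^i(\pi^n\fr{n})$, $0\leq i\leq d$. Its differential \cite[Section 7.7]{Wei} is
\begin{equation}
\label{differential}
\begin{split}
\partial(a\otimes y_1\wedge\dots\wedge y_i)={}&\sum_{k}(-1)^{k+1}ay_k\otimes y_1\wedge\dots\widehat{y_k}\dots\wedge y_i\\
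&+\sum_{k<l}(-1)^{k+l}a\otimes[y_k,y_l]\wedge y_1\wedge\dots\widehat{y_k}\dots\widehat{y_l}\dots\wedge y_i.
\end{split}
\end{equation}
This is a complex of finitely generated free left $A$-modules. If $A$ is a $K$-algebra, then $H_i(A)=H_i(\fr{n}_K,A)$, and for $y\in\fr{b}_K$ the operator
$$\theta(y)(a\otimes\omega):=[y,a]\otimes\omega+a\otimes\ad(y)\omega$$
commutes with $\partial$. For $y\in\fr{n}_K$, put $\epsilon_y(a\otimes\omega)=a\otimes y\wedge\omega$. Equation \eqref{differential} gives Cartan's formula
\begin{equation}
\label{cartan}
(\partial\epsilon_y+\epsilon_y\partial)(a\otimes\omega)=ay\otimes\omega-a\otimes\ad(y)\omega=ya\otimes\omega-\theta(y)(a\otimes\omega).
\end{equation}

\subsection{The flag scheme}
\label{subsectionflag}

The scheme $X=G/B$ is smooth and projective over $R$, and is covered by the translates $V_w$, $w\in W$, of the big cell \cite[II.1.8--II.1.10]{Jan}. We have $V_w\cong\Spec S$ with $S=R[t_\alpha:\alpha\in\Phi^+]$, and over $V_w$ the map $G\to X$ has the section
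$$s_w=\dot{w}\prod_{\alpha\in\Phi^+}x_{-\alpha}(t_\alpha)\in G(S).$$
We choose the representative $\dot{w}$ to be a product of elements $x_\alpha(1)x_{-\alpha}(-1)x_\alpha(1)$. Thus $s_w$ is a product of elements of the form $x_\alpha(t)$ with $t\in S$.

We will also use that
\begin{equation}
\label{hodge}
H^i(X_K,\Omega^j_{X_K})=0\quad\text{for } i\neq j;
\end{equation}
see \cite[II.6.18]{Jan}. Over $\mathbb{C}$, this holds because the cohomology of the flag variety is spanned by Schubert classes, and it passes to $\mathbb{Q}$ and then to $K$ by flat base change.

\section{Graded modules and affinoid Verma modules}
\label{sectiongraded}

Let $\delta\in\fr{h}$ be the sum of the positive coroots, so that $\alpha(\delta)$ is a positive integer for all $\alpha\in\Phi^+$.

\begin{definition}
A \emph{graded module} is a finitely generated $\cU$-module $M$ with a continuous $K$-linear operator $D$ such that:
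\begin{itemize}
\item $D(um)=[\delta,u]m+uD(m)$ for all $u\in\cU$ and $m\in M$;
\item each $m\in M$ is a convergent sum $\sum_{j\in\mathbb{Z}}m_j$ with $m_j\in M_j:=\ker(D-j)$.
\end{itemize}
We call the $m_j$ the \emph{components} of $m$, and the elements of $M_j$ \emph{homogeneous of degree $j$}. We say that $M$ is \emph{bounded above} if $M_j=0$ for all large $j$.
\end{definition}

Note that $\fr{h}M_j\subset M_j$ and $e_\alpha M_j\subset M_{j+\alpha(\delta)}$. The spaces $M_j$ are allowed to be infinite dimensional. The goal of this section is the following criterion.

\begin{proposition}
\label{criterion}
Let $\lambda\in\fr{h}_K^*$ and let $M$ be a graded module that is bounded above and killed by $\ker\chi_\lambda$. Then $M$ has finite length, and its composition factors have the form $\hL{\mu}$ with $\mu\in (W\cdot\lambda)\cap\fr{h}_n^*$.
\end{proposition}

The proof rests on three lemmas.

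\begin{lemma}
\label{components}
In a graded module $M$, the components of an element are unique, and a $D$-stable submodule $N$ contains the components of its elements. Hence $N$ and $M/N$ are graded, and they are bounded above if $M$ is.
\end{lemma}

\begin{proof}
The polynomial $f_r(x)=\binom{r+x}{r}\binom{r-x}{r}$ maps $\mathbb{Z}$ to $\mathbb{Z}$, takes the value $1$ at $0$, and vanishes at $\pm1,\dots,\pm r$. Since $m_l\to 0$ as $|l|\to\infty$, we get
$$f_r(D-j)m=m_j+\sum_{|l-j|>r}f_r(l-j)m_l\longrightarrow m_j\quad\text{as }r\to\infty.$$
So $m_j$ is determined by $m$. If $m\in N$, then $m_j\in N$ because $N$ is closed. The last assertion follows, with $(M/N)_j$ equal to the image of $M_j$.
\end{proof}

\begin{lemma}
\label{verma}
Let $\mu\in\fr{h}_n^*$. Every subquotient of $\hM{\mu}$ is graded and bounded above. The module $\hM{\mu}$ has finite length and a unique simple quotient $\hL{\mu}$, and $\hL{\mu}\cong\cU\otimes_{U(\fr{g}_K)}L(\mu)$.
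\end{lemma}

\begin{proof}
The basis in Section \ref{subsectionHC} shows that $D=\delta-\mu(\delta)$ is a grading. The piece of degree $j$ vanishes for $j>0$, equals $Kv_\mu$ for $j=0$, and is always spanned by finitely many basis vectors, so it lies in $M(\mu)$. Every submodule $N$ is $D$-stable. Lemma \ref{components} now gives the first assertion and shows that $N$ is the closure of $N\cap M(\mu)$. As $M(\mu)$ has finite length, so does $\hM{\mu}$.

If $N$ is proper, then $N\cap M(\mu)\subset N(\mu)$, so $N$ lies in the closure of $N(\mu)$, which is $\cU N(\mu)$. This closure is proper, since the coefficient of $v_\mu$ vanishes on it. It is therefore the unique maximal submodule, and the quotient by it is $\cU\otimes_{U(\fr{g}_K)}L(\mu)$.
\end{proof}

\begin{lemma}
\label{highestweight}
Let $M\neq0$ be as in Proposition \ref{criterion}. Then $M$ has a non-zero $D$-stable submodule that is a quotient of $\hM{\mu}$ for some $\mu\in (W\cdot\lambda)\cap\fr{h}_n^*$.
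\end{lemma}

\begin{proof}
Take $j$ maximal with $M_j\neq0$. Then $\fr{n}M_j=0$, so $M_j$ is a module over the quotient of $U(\fr{h}_K)$ by the ideal generated by $\phi(\ker\chi_\lambda)$. By Section \ref{subsectionHC}, this commutative algebra is finite dimensional and its $\overline{K}$-points form the orbit $W\cdot\lambda\subset\fr{h}_K^*$. Hence $M_j$ contains a vector $v\neq 0$ of some weight $\mu\in W\cdot\lambda$.

Choose a lattice $M^\circ$ containing $v$, and let $h\in\pi^n\fr{h}$. If $\mu(h)\notin R$, then $v=\mu(h)^{-r}h^rv\in\pi^rM^\circ$ for all $r$, which forces $v=0$. So $\mu\in\fr{h}_n^*$, and $\cU v$ is the required submodule.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
Since $M$ is Noetherian, repeated use of Lemmas \ref{highestweight} and \ref{components} gives a finite filtration of $M$ whose factors are quotients of modules $\hM{\nu}$ with $\nu\in (W\cdot\lambda)\cap\fr{h}_n^*$. By Lemma \ref{verma}, $M$ has finite length and each composition factor is graded and bounded above. By Lemma \ref{highestweight}, such a factor is a simple quotient of some $\hM{\mu}$ with $\mu\in (W\cdot\lambda)\cap\fr{h}_n^*$, so it is $\hL{\mu}$.
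\end{proof}

\section{Homology of the quotient by a two-sided ideal}
\label{sectionhomology}

\begin{proposition}
\label{homologybounded}
Let $I$ be a two-sided ideal of $\cU$. Then each $H_i(\cU/I)$ is a graded module that is bounded above.
\end{proposition}

\begin{proof}
Put $A=\cU/I$, $A^\circ=\cU^\circ/I^\circ\subset A$ and $M=H_i(A)=H_i(A^\circ)\otimes K$. As $\cU^\circ$ is Noetherian, $M$ is finitely generated and the image $M^\circ$ of $H_i(A^\circ)$ is a lattice in $M$.

Let $D=\theta(\delta)$. The tensor product of a PBW monomial with a wedge of root vectors is an eigenvector of $D$ with integer eigenvalue, and each element of $C_i(A^\circ)$ is a series in such tensors with coefficients in $R$ tending to $0$. So $D$ is a grading on $C_i(A)$, and $C_i(A^\circ)$ contains the components of its elements. The cycles and the boundaries are $D$-stable submodules of $C_i(A)$. By Lemma \ref{components}, $M$ is graded and $M^\circ$ contains the components of its elements.

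Let $\alpha\in\Phi^+$. By Section \ref{subsectionroot}, the operator $\theta(e_\alpha)^p/p!$ preserves the $B$-module $C_i(\Un)$. So it preserves $C_i(\cU^\circ)$, and hence $C_i(A^\circ)$. By \eqref{cartan}, $\theta(e_\alpha)$ acts on $M$ as left multiplication by $e_\alpha$. Therefore
\begin{equation}
\label{pthpower}
e_\alpha^pM^\circ\subset p!\,M^\circ\subset\pi M^\circ.
\end{equation}

Take a finite generating set of $M^\circ$. All but finitely many components of these generators lie in $\pi M^\circ$, so $M^\circ/\pi M^\circ$ is generated over $\Un$ by finitely many homogeneous elements $v_1,\dots,v_s\in M^\circ$. By the PBW theorem, it is spanned over $R$ by the images of the homogeneous elements
$$y\prod_{\alpha\in\Phi^+}(\pi^ne_\alpha)^{a_\alpha}\,v_l,$$
where $y$ is a monomial in the basis of $\pi^n(\fr{n}^-\oplus\fr{h})$. By \eqref{pthpower}, we may discard those in which some $a_\alpha\geq p$. Since $y$ does not raise degrees, the degrees of the remaining elements are at most some integer $t$.

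Let $j>t$ and $m\in M^\circ\cap M_j$. Write $m$ as the sum of $\pi m'$, with $m'\in M^\circ$, and finitely many homogeneous elements of degree at most $t$. Comparing components gives $m=\pi m'_j$ with $m'_j\in M^\circ\cap M_j$. Iterating, we get $m\in\bigcap_r\pi^rM^\circ=0$. Hence $M_j=0$.
\end{proof}

\section{A nilpotence theorem}
\label{sectionnil}

In this section, we show that the homology of $\cU/I$ determines $I$ up to nilpotence. Central characters play no role here.

\begin{theorem}
\label{nilpotence}
Let $I$ be a two-sided ideal of $\cU$ and let $J$ be the annihilator of $\bigoplus_iH_i(\cU/I)$. Then $J^{d+1}\subset I\subset J$.
\end{theorem}

We first prove a version for the uncompleted ring $\Un$, at the cost of a fixed power of $\pi$, and then apply it modulo $\pi^r$ for every $r$.

\subsection{The bundle of nilradicals}

Let $\mathcal{N}\subset\mathcal{O}_X\otimes\pi^n\fr{g}$ be the subbundle associated with the $B$-submodule $\pi^n\fr{n}$ of $\pi^n\fr{g}$. In the notation of Section \ref{subsectionflag},
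$$\mathcal{N}(V_w)=\Ad(s_w)(S\otimes\pi^n\fr{n}).$$
It is a sheaf of $\mathcal{O}_X$-Lie algebras, locally free of rank $d$. The Killing form identifies $\fr{n}_K$ with $(\fr{g}_K/\fr{b}_K)^*$, so the restriction of $\mathcal{N}$ to $X_K$ is isomorphic to $\Omega^1_{X_K}$.

\begin{lemma}
\label{torsion}
There is an integer $c\geq0$ such that $\pi^cH^i(X,A\otimes\ext^{i+1}\mathcal{N})=0$ for all $i\geq 0$ and all $R$-modules $A$.
\end{lemma}

\begin{proof}
The $R$-module $\bigoplus_{i,j}H^i(X,\ext^j\mathcal{N})$ is finitely generated, so its torsion submodule is killed by some $\pi^a$. Let $\mathcal{E}=\ext^{i+1}\mathcal{N}$. By \eqref{hodge} and flat base change, $H^i(X,\mathcal{E})$ is torsion. The \v{C}ech complex of $\mathcal{E}$ for the cover $(V_w)$ consists of flat $R$-modules, so the universal coefficient theorem \cite[Theorem 3.6.1]{Wei} gives an exact sequence
$$0\to A\otimes H^i(X,\mathcal{E})\to H^i(X,A\otimes\mathcal{E})\to\Tor_1^R(A,H^{i+1}(X,\mathcal{E}))\to0.$$
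Both outer terms are killed by $\pi^a$, so we may take $c=2a$.
\end{proof}

\subsection{Stable ideals}

Call a two-sided ideal of $\Un$ \emph{stable} if it is preserved by $\ad(e_\alpha)^m/m!$ for all roots $\alpha$ and all $m\geq0$.

\begin{proposition}
\label{stable}
Let $\fr{a}$ and $\fr{j}$ be stable ideals of $\Un$ and put $A=\Un/\fr{a}$. If $\fr{j}$ kills $H_i(A)$ for all $i$, then $(\pi^c\fr{j})^{d+1}\subset\fr{a}$.
\end{proposition}

\begin{proof}
The sheaf $\mathcal{N}$ acts $\mathcal{O}_X$-linearly on $\mathcal{O}_X\otimes A$ by right multiplication. So formula \eqref{differential} defines a complex of quasi-coherent sheaves
$$\mathcal{C}_i:=(\mathcal{O}_X\otimes A)\otimes_{\mathcal{O}_X}\ext^i\mathcal{N}=A\otimes\ext^i\mathcal{N},$$
whose differential commutes with left multiplication by $\Un$. Let $\mathcal{Z}_i$, $\mathcal{B}_i$ and $\mathcal{H}_i$ be its sheaves of cycles, boundaries and homology.

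We claim that $\fr{j}\mathcal{H}_i=0$. It is enough to check this on sections over $V_w=\Spec S$. Since $s_w$ is a product of elements $x_\alpha(t)$, formula \eqref{exponential} shows that the automorphism $\sigma=\Ad(s_w)$ of the $S$-algebra $S\otimes\Un$, as well as its inverse, preserves $S\otimes\fr{a}$ and $S\otimes\fr{j}$. It also maps $S\otimes\pi^n\fr{n}$ onto $\mathcal{N}(V_w)$. Hence it induces an isomorphism of complexes
$$\sigma:S\otimes C_\bullet(A)\to\mathcal{C}_\bullet(V_w),\qquad\text{with }\sigma(u\xi)=\sigma(u)\sigma(\xi)\text{ for }u\in S\otimes\Un.$$
As $S$ is free over $R$, the first complex has homology $S\otimes H_i(A)$, which is killed by $S\otimes\fr{j}$. So $\mathcal{H}_i(V_w)$ is killed by $\sigma(S\otimes\fr{j})=S\otimes\fr{j}$. This proves the claim.

The sequences $0\to\mathcal{B}_i\to\mathcal{Z}_i\to\mathcal{H}_i\to0$ and $0\to\mathcal{Z}_{i+1}\to\mathcal{C}_{i+1}\to\mathcal{B}_i\to0$ give exact sequences of $\Un$-modules
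\begin{gather*}
H^i(X,\mathcal{B}_i)\to H^i(X,\mathcal{Z}_i)\to H^i(X,\mathcal{H}_i),\\
H^i(X,\mathcal{C}_{i+1})\to H^i(X,\mathcal{B}_i)\to H^{i+1}(X,\mathcal{Z}_{i+1}).
\end{gather*}
Suppose that an ideal $\fr{q}$ kills $H^{i+1}(X,\mathcal{Z}_{i+1})$. By the second sequence and Lemma \ref{torsion}, $\pi^c\fr{q}$ kills $H^i(X,\mathcal{B}_i)$. By the first sequence and the claim, $\pi^c\fr{q}\fr{j}$ kills $H^i(X,\mathcal{Z}_i)$. Starting from $\mathcal{Z}_{d+1}=0$ and descending, we find that $(\pi^c\fr{j})^{d+1}$ kills
$$H^0(X,\mathcal{Z}_0)=H^0(X,\mathcal{O}_X\otimes A).$$
The module $A$ embeds in this as the constant sections, because $X$ has an $R$-point. Thus $(\pi^c\fr{j})^{d+1}A=0$.
\end{proof}

\subsection{Passing to the completion}

\begin{proof}[Proof of Theorem \ref{nilpotence}]
The inclusion $I\subset J$ is clear. Let $A^\circ=\cU^\circ/I^\circ$, which has no $\pi$-torsion. The $\cU^\circ$-modules $H_i(A^\circ)$ are Noetherian, so one power $\pi^b$ kills all their $\pi$-torsion submodules. Since $H_i(A^\circ)\otimes K=H_i(\cU/I)$, it follows that $\pi^bJ^\circ$ kills $H_i(A^\circ)$. For $r\geq1$, the exact sequence
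$$H_i(A^\circ)\to H_i(A^\circ/\pi^rA^\circ)\to H_{i-1}(A^\circ)\xrightarrow{\pi^r}H_{i-1}(A^\circ)$$
then shows that $\pi^{2b}J^\circ$ kills $H_i(A^\circ/\pi^rA^\circ)$. Define
$$\fr{a}=\Un\cap(I^\circ+\pi^r\cU^\circ),\qquad\fr{j}=\Un\cap(\pi^{2b}J^\circ+\pi^r\cU^\circ).$$
The operators $\ad(e_\alpha)^m/m!$ preserve $\Un$ and $\cU^\circ$. They also preserve $I$ and $J$, which are two-sided ideals in a $K$-algebra containing $e_\alpha$. So $\fr{a}$ and $\fr{j}$ are stable.

Since $\cU^\circ=\Un+\pi^r\cU^\circ$, we have $\Un/\fr{a}\cong A^\circ/\pi^rA^\circ$, and the ideals $\fr{j}$ and $\pi^{2b}J^\circ$ have the same image in this ring. By Proposition \ref{stable}, the image of $(\pi^{2b+c}J^\circ)^{d+1}$ in $A^\circ$ lies in $\pi^rA^\circ$. The integers $b$ and $c$ do not depend on $r$, and $\bigcap_r\pi^rA^\circ=0$. Hence $(\pi^{2b+c}J^\circ)^{d+1}\subset I^\circ$, and inverting $\pi$ gives $J^{d+1}\subset I$.
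\end{proof}

\section{Affinoid Duflo's theorem}
\label{sectionduflo}

\begin{proposition}
\label{product}
Let $\lambda\in\fr{h}_K^*$ and let $I$ be a proper two-sided ideal of $\cU$ containing $\ker\chi_\lambda$. There are weights $\mu_1,\dots,\mu_s\in (W\cdot\lambda)\cap\fr{h}_n^*$, with $s\geq 1$, such that the ideals $P_l=\Ann(\hL{\mu_l})$ contain $I$ and
$$(P_1P_2\cdots P_s)^{d+1}\subset I.$$
\end{proposition}

\begin{proof}
The module $H=\bigoplus_iH_i(\cU/I)$ is killed by $I$, and it is non-zero by Theorem \ref{nilpotence}. By Propositions \ref{homologybounded} and \ref{criterion}, it has a composition series with factors $\hL{\mu_1},\dots,\hL{\mu_s}$, listed from the bottom up, where $\mu_l\in (W\cdot\lambda)\cap\fr{h}_n^*$. Each $P_l$ contains $I$, and $P_1P_2\cdots P_s$ kills $H$. Now apply Theorem \ref{nilpotence}.
\end{proof}

\begin{theorem}
\label{duflo}
Let $\lambda\in\fr{h}_K^*$ and let $P$ be a prime ideal of $\cU$ containing $\ker\chi_\lambda$. Then $P=\Ann(\hL{\mu})$ for some $\mu\in (W\cdot\lambda)\cap\fr{h}_n^*$.
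\end{theorem}

\begin{proof}
Take $I=P$ in Proposition \ref{product}. Since $P$ is prime, it contains one of the ideals $P_l$, and so it equals that ideal.
\end{proof}

Primitive ideals are prime, and $\hL{\mu}\cong\cU\otimes_{U(\fr{g}_K)}L(\mu)$ by Lemma \ref{verma}. We therefore recover the answer to \cite[Question A]{Munster}.

\begin{corollary}
\label{questionA}
A primitive ideal of $\widehat{U(\fr{g})_{n,K}}$ whose infinitesimal central character is $K$-rational equals $\Ann\big(\widehat{U(\fr{g})_{n,K}}\otimes_{U(\fr{g}_K)}L(\mu)\big)$ for some $\mu\in\fr{h}_n^*$, and this module is simple.
\end{corollary}

\subsection{Other central characters}

Let $K'/K$ be a finite extension with valuation ring $R'$ and uniformiser $\pi'$, and define $n'$ by $\pi^nR'=\pi'^{n'}R'$. As $R'$ is a finite free $R$-module, $\cU':=\cU\otimes_KK'$ is the affinoid enveloping algebra attached to $G_{R'}$ and $n'$.

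\begin{theorem}
\label{nonsplit}
Let $P$ be a prime ideal of $\cU$ such that $P\cap Z$ has finite codimension in $Z$. Then there are a finite extension $K'/K$ and an $R$-linear map $\mu:\pi^n\fr{h}\to R'$ such that $P=\cU\cap\Ann_{\cU'}(\hL{\mu})$.
\end{theorem}

\begin{proof}
The ring $F=Z/(P\cap Z)$ is a finite dimensional domain, so it is a field. Since $\phi$ is injective and finite, there are a finite extension $K'/K$ and a weight $\lambda:\fr{h}\to K'$ such that $\lambda\circ\phi:Z\to K'$ has kernel $P\cap Z$. This embeds $F$ in $K'$. Let $I'$ be the kernel of the natural homomorphism $\cU'\to(\cU/P)\otimes_FK'$. Then $I'$ contains the kernel of $\chi_\lambda:Z\otimes_KK'\to K'$, and $I'\cap\cU=P$.

Apply Proposition \ref{product} to $I'$. The resulting ideals $P_l\cap\cU$ contain $P$, and a product of them lies in $I'\cap\cU=P$. So one of them equals $P$.
\end{proof}

The affinoid Quillen lemma \cite[Corollary 8.6]{Annals}, in the strengthened form \cite[Theorem 6.4.6]{StaPhd} used in \cite{Sta3}, implies that every primitive ideal satisfies the hypothesis of Theorem \ref{nonsplit}. With this same additional input, one thus also recovers the description of all primitive ideals given in \cite[Theorem 8.7]{Sta3}.

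\begin{thebibliography}{99}

\bibitem{Annals}
K.~Ardakov and S.~Wadsley.
\newblock On irreducible representations of compact $p$-adic analytic groups.
\newblock {\em Ann. of Math.}, 178:453--557, 2013.

\bibitem{Munster}
K.~Ardakov and S.~Wadsley.
\newblock Verma modules for Iwasawa algebras are faithful.
\newblock {\em M\"unster J. Math.}, 7:5--26, 2014.

\bibitem{BBCas}
A.~Beilinson and J.~Bernstein.
\newblock A generalization of Casselman's submodule theorem.
\newblock In {\em Representation Theory of Reductive Groups}, Progr. Math. 40, pages 35--52. Birkh\"auser, 1983.

\bibitem{BG}
J.~Bernstein and S.~Gelfand.
\newblock Tensor products of finite and infinite dimensional representations of semisimple Lie algebras.
\newblock {\em Compositio Math.}, 41:245--285, 1980.

\bibitem{Ber}
P.~Berthelot.
\newblock $\mathcal{D}$-modules arithm\'etiques I. Op\'erateurs diff\'erentiels de niveau fini.
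\newblock {\em Ann. Sci. \'Ecole Norm. Sup.}, 29:185--272, 1996.

\bibitem{Dix}
J.~Dixmier.
\newblock {\em Enveloping Algebras}.
\newblock North-Holland, 1977.

\bibitem{Du}
M.~Duflo.
\newblock Sur la classification des id\'eaux primitifs dans l'alg\`ebre enveloppante d'une alg\`ebre de Lie semi-simple.
\newblock {\em Ann. of Math.}, 105:107--120, 1977.

\bibitem{FeLa}
C.~T. F\'eaux de Lacroix.
\newblock Einige Resultate \"uber die topologischen Darstellungen $p$-adischer Liegruppen auf unendlich dimensionalen Vektorr\"aumen \"uber einem $p$-adischen K\"orper.
\newblock {\em Schriftenreihe Math. Inst. Univ. M\"unster, 3. Ser.}, 1999.

\bibitem{Gin}
V.~Ginzburg.
\newblock On primitive ideals.
\newblock {\em Selecta Math.}, 9:379--407, 2003.

\bibitem{Jan}
J.~C. Jantzen.
\newblock {\em Representations of Algebraic Groups}, second edition.
\newblock American Mathematical Society, 2003.

\bibitem{Jos}
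A.~Joseph.
\newblock Dixmier's problem for Verma and principal series submodules.
\newblock {\em J. London Math. Soc.}, 20:193--204, 1979.

\bibitem{Mil}
D.~Mili\v{c}i\'c.
\newblock {\em Localization and Representation Theory of Reductive Lie Groups}.
\newblock \url{https://www.math.utah.edu/~milicic/Eprints/book.pdf}.

\bibitem{StaPhd}
I.~Stanciu.
\newblock {\em Affinoid enveloping algebras and their representations}.
\newblock D.Phil. thesis, University of Oxford, 2020.

\bibitem{Sta1}
I.~Stanciu.
\newblock Towards affinoid Duflo's theorem I: Lie algebroids and twisted differential operators.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}

\bibitem{Sta2}
I.~Stanciu.
\newblock A geometric proof of Duflo's theorem.
\newblock arXiv:2103.16890, 2021.

\bibitem{Sta3}
I.~Stanciu.
\newblock Primitive ideals in the affinoid enveloping algebras of semisimple Lie algebras.
\newblock arXiv:2103.16906, 2021.

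\bibitem{Wei}
C.~Weibel.
\newblock {\em An Introduction to Homological Algebra}.
\newblock Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
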